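\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}

\newcounter{res}[section]
\numberwithin{res}{section}
\newtheorem{thm}[res]{Theorem}
\newtheorem{lem}[res]{Lemma}
\newtheorem{prop}[res]{Proposition}
\newtheorem{cor}[res]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{dfn}[res]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NE}{\mathit{NE}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\kup}[1]{\left\langle #1\right\rangle}
\newcommand{\proj}{\textrm{-}\mathsf{proj}_{\mathrm{gr}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Grothendieck groups by unzipping]{Grothendieck groups of the
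Khovanov--Kuperberg algebras by unzipping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives a short and elementary computation of the Grothendieck groups
of the Khovanov--Kuperberg algebras $K^\epsilon$, which $\sll_3$ link homology
attaches to the boundaries of tangles.

Each $\epsilon$-web $w$ defines a graded projective $K^\epsilon$-module $P_w$.
This module may decompose even when $w$ is non-elliptic \cite{MN,RobFamily}, so
it is not evident that webs account for the whole Grothendieck group. Morrison
and Nieh conjectured that they do \cite[Conjecture~5.14]{MN}. Mackaay, Pan and
Tubbenhauer \cite{MPT} determined the group through categorical skew Howe duality
and a Morita equivalence with cyclotomic KLR algebras; see also the cellular
basis of \cite{Tub}. Robert \cite{Rob} proved the theorem below for $k=\QQ$. He
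bounds the rank of the group with the Hattori--Stallings trace and foams in a
solid torus. He then obtains integrality by lifting modules to Gornik's filtered
deformation and counting colorings.

\begin{mainthm}
Let $k$ be a field and $\epsilon$ an admissible sequence of signs. Denote by
$W^\epsilon$ the $\ZZ[q,q^{-1}]$-module of $\epsilon$-webs modulo the Kuperberg
relations. Then $w\mapsto[P_w]$ defines an isomorphism of $\ZZ[q,q^{-1}]$-modules
\[
\phi\colon W^\epsilon\longrightarrow K_0(K^\epsilon_k\proj).
\]
\end{mainthm}

\subsubsection*{Plan of the proof and of the paper}

The difficulty is surjectivity, and it is settled by one observation. Apart from
dotted identities, the foams from a non-elliptic web $w$ to itself are spanned by
those which begin by unzipping an edge (proposition~\ref{prop:key}). Dots have
positive degree. It follows that whenever $P_w=Z\oplus Z'$, one of the two
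summands already occurs in webs with fewer vertices. By induction its class lies
in the image of $\phi$, and hence so does the class of the other.

This works over $\ZZ[q,q^{-1}]$ from the start and in every characteristic. It
needs no trace, deformation, coloring or KLR algebra. We quote only Kuperberg's
basis theorem and Khovanov's circle, digon and square decompositions, which are
recalled in section~\ref{sec:algebras}, and the Krull--Schmidt theorem, recalled
in section~\ref{sec:tools}. The proof occupies sections~\ref{sec:unzips}
and~\ref{sec:base}. In section~\ref{sec:further} we deduce that the
indecomposable projective modules are indexed by the non-elliptic webs.

\subsubsection*{Sources of the ideas}

The closest earlier argument is \cite[section~3.1]{Rob}. There, as here, one
peels a $\cap$, a $\lambda$ or an $H$ off the boundary of a web, as in the growth
algorithm of \cite{KK}, and applies the corresponding foam relation. Robert does
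this to simplify the closures of foams in a solid torus. We keep the foams open,
and we leave the second term of the square relation as it is, because it passes
through a smaller web. Morrison and Nieh had suggested that unzips should govern
the decomposition of webs \cite[section~5.5]{MN}. An induction in which each
object brings a single new indecomposable summand is familiar from Soergel's
categorification theorem \cite{Soe,EW}. Injectivity is proved in the usual way,
as in \cite{Rob}.

\section{The Khovanov--Kuperberg algebras}\label{sec:algebras}

\subsection{The decategorified picture}

Let $\epsilon$ be a sequence of $l$ signs and let $\HH$ be the closed upper
half-plane.

\begin{dfn}
An \emph{$\epsilon$-web} is a finite oriented graph $w$ in $\HH$, possibly with
vertex-less loops, considered up to isotopy. It meets $\partial\HH$ in $l$
univalent \emph{ends}, oriented according to $\epsilon$. Its other vertices are
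trivalent sinks or sources. From now on \emph{vertex} means trivalent vertex,
and $|w|$ is the number of vertices.

A face is a \emph{circle}, a \emph{digon} or a \emph{square} if it is a disk
bounded by a vertex-less loop, by two edges or by four edges. A web with no such
face is \emph{non-elliptic}. We write $\NE(\epsilon)$ for the set of non-elliptic
$\epsilon$-webs, and call $\epsilon$ \emph{admissible} if $\epsilon$-webs exist.
\end{dfn}

The \emph{Kuperberg relations} are the following.
\begin{itemize}
\item A circle is erased, at the cost of a factor $q^2+1+q^{-2}$.
\item A digon is collapsed to an edge, at the cost of a factor $q+q^{-1}$.
\item A web with a square is the sum of the two webs obtained by deleting a pair
of opposite sides of the square.
\end{itemize}
They reduce every web $w$ to a combination of non-elliptic webs with at most
$|w|$ vertices. In particular $\NE(\epsilon)$ spans $W^\epsilon$. A closed web
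$\Gamma$ reduces to a Laurent polynomial $\kup{\Gamma}$, its \emph{Kuperberg
bracket}. For $\epsilon$-webs $u$ and $w$, we denote by $\overline{u}$ the mirror
image of $u$ with orientations reversed, and by $\overline{u}w$ the closed web
obtained by joining $\overline{u}$ and $w$ along their ends.

Take $q$ generic. Let $V^\epsilon$ be the tensor product of the two fundamental
$U_q(\sll_3)$-modules prescribed by $\epsilon$, and $\mathbf 1$ the trivial
module. Webs define intertwiners, and a closed web acts on $\mathbf 1$ by its
bracket.

\begin{thm}[Kuperberg \cite{Kup}]\label{thm:kup}
The non-elliptic $\epsilon$-webs form a basis of
$\hom_{U_q(\sll_3)}(V^\epsilon,\mathbf 1)$, and their mirror images form a basis
of $\hom_{U_q(\sll_3)}(\mathbf 1,V^\epsilon)$. In particular $\NE(\epsilon)$ is
finite.
\end{thm}

\subsection{Khovanov's TQFT}

We use the foams of \cite{Kh}. They consist of oriented facets, which may carry
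dots and which meet in threes along \emph{seams}. For a closed web $\Gamma$,
Khovanov defines a graded abelian group generated by the foams in a half-space
with boundary $\Gamma$. A combination of foams is zero in this group when all its
completions to closed foams evaluate to zero. Consequently, gluing on a fixed
foam always induces a well-defined linear map. We write $\F(\Gamma)$ for the
tensor product of this group with $k$. One has $\F(\emptyset)=k$. Braces denote
grading shifts: $M\{j\}_i=M_{i-j}$.

\begin{thm}[{Khovanov \cite[section~3]{Kh}; see also \cite[Lemma~2.3]{MV}}]
\label{thm:kh}
Let $\Phi$ be a circle, a digon or a square of a closed web $\Gamma$. Then
$\F(\Gamma)$ is isomorphic, respectively, to
\[
\F(\Gamma')\{-2\}\oplus\F(\Gamma')\oplus\F(\Gamma')\{2\},\qquad
\F(\Gamma')\{-1\}\oplus\F(\Gamma')\{1\},\qquad
\F(\Gamma')\oplus\F(\Gamma''),
\]
where $\Gamma'$ and $\Gamma''$ are the webs in the corresponding Kuperberg
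relation. These isomorphisms and their inverses are induced by foams which are
products away from $\Phi$. The summands are included by gluing on the following
\emph{standard foams} (see figure~\ref{fig:standard}).
\begin{enumerate}[(a)]
\item For a circle: a disk with at most two dots.
\item For a digon: a foam with one seam, which joins the two vertices and bounds
a half-disk with each side of $\Phi$. The half-disks carry at most one dot.
\item For a square: one dotless foam for each pair of opposite sides. Each side
in the pair bounds a half-disk together with a seam joining its two vertices.
The two seams and the two other sides bound a rectangle.
\end{enumerate}
\end{thm}

Thus $\F(\Gamma)$ is spanned by foams which are standard near $\Phi$, and its
graded dimension is $\kup{\Gamma}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\begin{scope}
  \filldraw[thick,fill=gray!25] (0,0.8) circle (0.65);
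\end{scope}
\begin{scope}[xshift=2.5cm]
  \filldraw[thick,fill=gray!25] (0,0) .. controls (-0.9,0.4) and (-0.9,1.2) ..
     (0,1.6) .. controls (0.9,1.2) and (0.9,0.4) .. (0,0);
  \draw[thick] (0,0)--(0,-0.4) (0,1.6)--(0,2);
  \draw[dashed] (0,0)--(0,1.6);
\end{scope}
\begin{scope}[xshift=5cm]
  \filldraw[dashed,fill=gray!25] (0,0) .. controls (0.7,0.4) and (0.7,1.2) .. (0,1.6);
  \filldraw[dashed,fill=gray!25] (1.6,0) .. controls (0.9,0.4) and (0.9,1.2) .. (1.6,1.6);
\end{scope}
\begin{scope}[xshift=9cm]
  \filldraw[dashed,fill=gray!25] (0,0) .. controls (0.4,0.7) and (1.2,0.7) .. (1.6,0);
  \filldraw[dashed,fill=gray!25] (0,1.6) .. controls (0.4,0.9) and (1.2,0.9) .. (1.6,1.6);
\end{scope}
\foreach \x in {5,9}{
\begin{scope}[shift={(\x,0)}]
  \draw[thick] (0,0) rectangle (1.6,1.6);
  \draw[thick] (0,0)--(-0.35,-0.35) (1.6,0)--(1.95,-0.35)
               (0,1.6)--(-0.35,1.95) (1.6,1.6)--(1.95,1.95);
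  \node[left] at (0,0.15) {$a_0$};   \node[right] at (1.6,0.15) {$b_0$};
  \node[left] at (0,1.45) {$a_1$};   \node[right] at (1.6,1.45) {$b_1$};
\end{scope}}
\end{tikzpicture}
\caption{The standard foams seen through the face $\Phi$, without their dots.
Seams are dashed; the disk and the half-disks are shaded.}
\label{fig:standard}
\end{figure}

\subsection{The algebras $K^\epsilon$ and the web-modules}

A foam from an $\epsilon$-web $u$ to an $\epsilon$-web $w$ lies in the box
$\HH\times[0,1]$. It has $u$ at the bottom, $w$ at the top, and vertical segments
over the ends. The box is a half-space with corners, and the boundary of the foam
is the closed web $\overline{u}w$. These foams therefore span the graded space
\[
\hom(u,w)=\F(\overline{u}w)\{l\}.
\]
Composition is stacking, and it adds degrees. The identity $1_w=w\times[0,1]$ has
degree $0$, and each dot adds $2$ to the degree.

\begin{dfn}
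The \emph{Khovanov--Kuperberg algebra} and the \emph{web-module} of an
$\epsilon$-web $w$ are
\[
K^\epsilon=K^\epsilon_k=\bigoplus_{u,v\in\NE(\epsilon)}\hom(v,u)
\qquad\text{and}\qquad
P_w=\bigoplus_{u\in\NE(\epsilon)}\hom(w,u).
\]
The product and the left action are given by composition when it is defined, and
are zero otherwise.
\end{dfn}

The algebra $K^\epsilon$ is graded and finite dimensional. For
$w\in\NE(\epsilon)$ we have $P_w=K^\epsilon1_w$, and $K^\epsilon$ is the direct
sum of these modules. The isomorphisms of theorem~\ref{thm:kh} are local, so they
commute with the action of $K^\epsilon$, and web-modules satisfy the Kuperberg
relations. Hence, for any $\epsilon$-web $w$,
\begin{equation}\label{eq:reduce}
\text{$P_w$ is a direct sum of shifts of modules $P_v$ with $v\in\NE(\epsilon)$
and $|v|\leq|w|$.}
\end{equation}
So $P_w$ lies in the category $K^\epsilon\proj$ of finitely generated graded
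projective modules. With $q[M]=[M\{1\}]$, the map $\phi$ is well defined and
$\ZZ[q,q^{-1}]$-linear.

\section{Algebraic tools}\label{sec:tools}

In this section $A$ is a finite dimensional graded $k$-algebra, modules are
graded and finitely generated, and maps have degree $0$. By the Krull--Schmidt
theorem, every module is a direct sum of indecomposable ones, uniquely up to
isomorphism and order. In particular,
\begin{equation}\label{eq:KS}
\text{a summand of $M_1\oplus\dots\oplus M_r$ is isomorphic to a direct sum of
summands of the $M_i$.}
\end{equation}

\begin{lem}\label{lem:split}
Let $P$ and $Q$ be $A$-modules. Suppose that every endomorphism of $P$ is the sum
of a scalar and a map which factors through $Q$. If $P=Z\oplus Z'$, then $Z$ or
$Z'$ is isomorphic to a summand of $Q$.
\end{lem}

\begin{proof}
Write the projection onto $Z$ as $c\,\id_P+r$, where $c\in k$ and $r$ factors
through $Q$. The diagonal blocks of $r$ are $(1-c)\,\id_Z$ and $-c\,\id_{Z'}$.
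Both factor through $Q$, and one of the scalars $1-c$ and $-c$ is non-zero. So
$\id_Z$ or $\id_{Z'}$ factors through $Q$.
\end{proof}

\section{The Grothendieck group of $K^\epsilon$}

We now prove the main theorem. Its geometric content is
proposition~\ref{prop:key}, which provides the hypothesis of
lemma~\ref{lem:split} for $P=P_w$.

\subsection{Foams and unzips}\label{sec:unzips}

\begin{dfn}
Let $e$ be an \emph{inner edge} of a web $w$, that is, an edge joining two
vertices. \emph{Unzipping} $e$ produces the web $w_e$ of figure~\ref{fig:unzip},
which has $|w|-2$ vertices. The \emph{unzip foam} $z_e\in\hom(w,w_e)$ is a
product away from $e$. Near $e$ it has a single seam, which joins the two
vertices of $e$ and bounds a half-disk together with $e$. It has degree $1$.
\end{dfn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[thick] (-1,0.6)--(-0.5,0)--(-1,-0.6) (1,0.6)--(0.5,0)--(1,-0.6)
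             (-0.5,0)--(0.5,0);
\node[above] at (0,0) {$e$};
\draw[->] (1.7,0)--(2.9,0) node[midway,above] {$z_e$};
\draw[thick] (3.6,0.6) .. controls (4.1,0.1) and (5.1,0.1) .. (5.6,0.6);
\draw[thick] (3.6,-0.6) .. controls (4.1,-0.1) and (5.1,-0.1) .. (5.6,-0.6);
\end{tikzpicture}
\caption{The webs $w$ and $w_e$ near $e$.}
\label{fig:unzip}
\end{figure}

The next lemma is classical (compare \cite{KK,Rob}); here is a proof.

\begin{lem}\label{lem:peel}
Let $w$ be a non-empty non-elliptic web. There is a half-disk $U\subset\HH$ along
$\partial\HH$ such that $w\cap U$ is a $\cap$, a $\lambda$ or an $H$, as in
figure~\ref{fig:peel}.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,4,8}{
  \draw[gray] (\x-1.6,0)--(\x+1.6,0);
  \draw[densely dotted] (\x-1.3,0) arc (180:0:1.3);
  \node at (\x,0.24) {\footnotesize $R$};}
\draw[thick] (-0.55,0) arc (180:0:0.55);
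\draw[thick] (3.4,0)--(4,0.75)--(4.6,0) (4,0.75)--(4,1.6);
\draw[thick] (7.5,0)--(7.5,1.6) (8.5,0)--(8.5,1.6) (7.5,0.65)--(8.5,0.65);
\node[left] at (7.55,0.65) {\footnotesize $a$};
\node[right] at (8.45,0.65) {\footnotesize $b$};
\node[above] at (8,0.6) {\footnotesize $e$};
\end{tikzpicture}
\caption{A $\cap$, a $\lambda$ and an $H$. The dotted arc delimits $U$.}
\label{fig:peel}
\end{figure}

\begin{proof}
Choose an innermost connected component $C$ of $w$, so that the bounded regions
of $\HH\setminus C$ are faces of $w$. It is not a vertex-less loop. If $C$ has
$n$ vertices and $m\geq0$ ends, it has $(3n+m)/2$ edges. By Euler's formula it
encloses $(n-m)/2+1$ faces away from $\partial\HH$. Each of them has at least six
corners, because sinks and sources alternate around it and it is neither a digon
nor a square. In addition there is one bounded face between any two consecutive
ends of $C$, which makes $\max(m-1,0)$ more faces. If each of these had at least
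three corners, counting the $3n$ corners of $C$ would give
\[
3n\;\geq\;6\Bigl(\frac{n-m}{2}+1\Bigr)+3(m-1)\;=\;3n+3.
\]
So some face $R$ between two consecutive ends has zero, one or two corners. Take
for $U$ a small neighborhood of the closure of $R$.
\end{proof}

\begin{prop}\label{prop:key}
Let $w$ be a non-elliptic web. Then $\hom(w,w)$ is spanned by foams of two kinds:
\begin{enumerate}[(i)]
\item the identity $w\times[0,1]$ with some dots, possibly none;
\item the foams $h\circ z_e$, where $e$ is an inner edge of $w$ and $h$ is a foam
from $w_e$ to $w$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat all sequences of signs together, by induction on the total number of
vertices and ends of $w$. If $w$ is empty, then $\hom(w,w)=k$.

Otherwise take $U$ as in lemma~\ref{lem:peel}. Put $T=w\cap U$, and let $w'$ be
the part of $w$ outside $U$, regarded as a web in a half-plane. It is
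non-elliptic, since a circle, digon or square of $w'$ would be one of $w$. In all
three cases its total number of vertices and ends is that of $w$ minus two.

On the boundary of the box $\HH\times[0,1]$, the bottom and top copies of the
face $R$ are connected by a vertical strip. Together they form a face $\Phi$ of
$\overline{w}w$, which is a circle, a digon or a square according as $T$ is a
$\cap$, a $\lambda$ or an $H$. The half-ball $U\times[0,1]$ is a neighborhood of
$\Phi$. By theorem~\ref{thm:kh}, it suffices to consider a foam $f$ which is
standard in $U\times[0,1]$. The standard foams are as follows.
\begin{itemize}
\item If $T$ is a $\cap$, the standard disk is $T\times[0,1]$, with dots.
\item If $T$ is a $\lambda$, the standard foam is again $T\times[0,1]$, with
dots. Its seam lies over the vertex of $T$, and its half-disks lie over the two
edges which reach $\partial\HH$.
\item If $T$ is an $H$, with bar $e$ and vertices $a$ and $b$, the square $\Phi$
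has vertices $a_0,b_0$ at the bottom and $a_1,b_1$ at the top. The standard foam
with seams $a_0a_1$ and $b_0b_1$ is $T\times[0,1]$, its rectangle being
$e\times[0,1]$. The other standard foam has seams $a_0b_0$ and $a_1b_1$.
\end{itemize}
There are thus only two cases.

Suppose that $f$ has the seam $a_0b_0$. This seam bounds a half-disk with the
bottom copy of $e$, and near this half-disk $f$ is the unzip foam. Pushing a
neighborhood of the half-disk into a thin layer at the bottom of the box, we get
$f=h\circ z_e$. So $f$ is of kind (ii).

In the remaining case, $f$ is obtained by gluing $T\times[0,1]$, possibly with
dots, to the side of a foam $g$ from $w'$ to $w'$. Gluing is linear in
$g\in\hom(w',w')$, so by induction we may assume that $g$ is of kind (i) or (ii).
If $g$ is a dotted identity, so is $f$. If $g$ begins by unzipping an inner edge
of $w'$, slide the dots of $T\times[0,1]$ to the top; then $f$ begins by
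unzipping the same edge in $w$.
\end{proof}

For $w\in\NE(\epsilon)$, put
\[
Q_w=\bigoplus_{e\text{ inner edge of }w}P_{w_e}\{1\}.
\]

\begin{cor}\label{cor:dichotomy}
If $w\in\NE(\epsilon)$ and $P_w=Z\oplus Z'$, then $Z$ or $Z'$ is isomorphic to a
summand of $Q_w$.
\end{cor}

\begin{proof}
A degree $0$ endomorphism of $P_w=K^\epsilon1_w$ has the form $x\mapsto x\circ f$
with $f\in\hom(w,w)$ of degree $0$. The foams in proposition~\ref{prop:key} are
homogeneous, and dots have positive degree. Hence
\[
f=c\,1_w+\sum_e h_e\circ z_e,
\]
with $c\in k$ and $h_e\in\hom(w_e,w)$ of degree $-1$. The endomorphism defined by
the sum over $e$ is the composite
\[
P_w\longrightarrow Q_w\longrightarrow P_w,\qquad
x\longmapsto(x\circ h_e)_e,\qquad (y_e)_e\longmapsto\sum_e y_e\circ z_e.
\]
Now apply lemma~\ref{lem:split}.
\end{proof}

\subsection{The basis of web-modules}\label{sec:base}

\begin{proof}[Proof of the main theorem]
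\emph{Surjectivity.} We show, by induction on $|w|$, that for $w\in\NE(\epsilon)$
the class of every summand of $P_w$ lies in the image of $\phi$. By
\eqref{eq:reduce}, $Q_w$ is a direct sum, possibly empty, of shifts of modules
$P_v$ with $v\in\NE(\epsilon)$ and $|v|<|w|$. By \eqref{eq:KS} and the induction
hypothesis, the class of every summand of $Q_w$ lies in the image. Now let
$P_w=Z\oplus Z'$. By corollary~\ref{cor:dichotomy}, one of $[Z]$ and $[Z']$ lies
in the image. Their sum is $\phi(w)$, so both do. This completes the induction.

Every object of $K^\epsilon\proj$ is a summand of a finite direct sum of shifts
of $K^\epsilon=\bigoplus_{w\in\NE(\epsilon)}P_w$. By \eqref{eq:KS} again, its
class lies in the image of $\phi$.

\emph{Injectivity.} Since $V^\epsilon$ is semisimple, composition is a perfect
pairing between the two spaces in theorem~\ref{thm:kup}. So the matrix
$\bigl(\kup{\overline{w}u}\bigr)_{w,u\in\NE(\epsilon)}$ has non-zero determinant.
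For $u\in\NE(\epsilon)$, the graded dimension of $1_uM$ is a
$\ZZ[q,q^{-1}]$-linear function of $[M]\in K_0(K^\epsilon\proj)$, and its value
on $[P_w]$ is $q^l\kup{\overline{w}u}$. The classes $[P_w]$, for
$w\in\NE(\epsilon)$, are therefore linearly independent. As $\NE(\epsilon)$ spans
$W^\epsilon$, the map $\phi$ is injective.
\end{proof}

\subsection{Further consequences}\label{sec:further}

Write $v\prec w$ if $|v|<|w|$ and $v$ can be obtained from $w$ by unzipping edges
and erasing loops. Morrison and Nieh conjectured that webs decompose triangularly
into indecomposable objects, and proposed this order \cite[section~5.5]{MN}. In
characteristic $0$, a triangular decomposition was obtained in \cite{MPT} by
other methods. The argument above gives one for $\prec$, over any field.

\begin{cor}
There are indecomposable modules $Z_w$ in $K^\epsilon\proj$, indexed by
$w\in\NE(\epsilon)$, such that $P_w$ is the direct sum of $Z_w$ and of shifts of
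modules $Z_v$ with $v\prec w$. Every indecomposable object of $K^\epsilon\proj$
is isomorphic to a shift of exactly one $Z_w$.
\end{cor}

\begin{proof}
Collapsing a digon amounts to unzipping one of its sides and erasing a loop. Each
resolution of a square amounts to unzipping one side and collapsing the resulting
digon. So $Q_w$ is a direct sum of shifts of modules $P_v$ with
$v\in\NE(\epsilon)$ and $v\prec w$.

The module $P_w$ is non-zero because $[P_w]\neq0$. Decompose it into
indecomposable modules. If one of them is not a summand of $Q_w$, its complement
is, by corollary~\ref{cor:dichotomy}. In any case we can choose one of them,
$Z_w$, so that all the others are summands of $Q_w$. By induction on $|w|$, these
others are shifts of modules $Z_v$ with $v\prec w$.

Every indecomposable projective module is a shift of a summand of some $P_w$,
hence of some $Z_w$. Finally, the $[P_w]$ form a basis and are unitriangular
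combinations of the $[Z_w]$. So the $[Z_w]$ form a basis too, and no two of the
$Z_w$ are isomorphic up to shift.
\end{proof}

The argument does not determine the multiplicities of the $Z_v$ in $P_w$.

\begin{thebibliography}{MPT14}

\bibitem[EW16]{EW}
B.~Elias and G.~Williamson,
\emph{Soergel calculus},
Represent. Theory \textbf{20} (2016), 295--374.

\bibitem[Kho04]{Kh}
M.~Khovanov,
\emph{sl(3) link homology},
Algebr. Geom. Topol. \textbf{4} (2004), 1045--1081.

\bibitem[KK99]{KK}
M.~Khovanov and G.~Kuperberg,
\emph{Web bases for sl(3) are not dual canonical},
Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem[Kup96]{Kup}
G.~Kuperberg,
\emph{Spiders for rank 2 Lie algebras},
Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem[MN08]{MN}
K.~Morrison and A.~Nieh,
\emph{On Khovanov's cobordism theory for $\mathfrak{su}_3$ knot homology},
J. Knot Theory Ramifications \textbf{17} (2008), 1121--1173;
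arXiv:math/0612754.

\bibitem[MPT14]{MPT}
M.~Mackaay, W.~Pan and D.~Tubbenhauer,
\emph{The $\sll_3$-web algebra},
Math. Z. \textbf{277} (2014), 401--479; arXiv:1206.2118.

\bibitem[MV07]{MV}
M.~Mackaay and P.~Vaz,
\emph{The universal $sl_3$-link homology},
Algebr. Geom. Topol. \textbf{7} (2007), 1135--1169.

\bibitem[Rob12]{RobFamily}
L.-H.~Robert,
\emph{A large family of indecomposable projective modules for the
Khovanov--Kuperberg algebra of $sl_3$-webs},
arXiv:1207.6287.

\bibitem[Rob15]{Rob}
L.-H.~Robert,
\emph{Grothendieck groups of the Khovanov--Kuperberg algebras},
J. Knot Theory Ramifications \textbf{24} (2015), 1550070; arXiv:1312.1122.

\bibitem[Soe07]{Soe}
W.~Soergel,
\emph{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen},
J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.

\bibitem[Tub14]{Tub}
D.~Tubbenhauer,
\emph{$\sll_3$-web bases, intermediate crystal bases and categorification},
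J. Algebraic Combin. \textbf{40} (2014), 1001--1076; arXiv:1310.2779.

\end{thebibliography}

\end{document}
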